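\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathscr E}
\newcommand{\ri}{{\rm i}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Higher order differences and derivatives]{Higher order differences and derivatives of functions of commuting self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(t)=(A_1(t),\dots,A_n(t))$ be a family of $n$-tuples of commuting self-adjoint operators and let $f$ be a function on $\R^n$. We prove that if the family and $f$ belong to the H\"older--Zygmund class $\Lambda_\alpha$, $\alpha>1$, then so does $f(A(t))$. If the family is of class $C^m$ and $f\in B^m_{\infty,1}(\R^n)$, then $f(A(t))$ is of class $C^m$. Thus the smoothness required of $f$ is the same as for $n=1$.

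These results come from an estimate of the $m$th difference of $f$ on arbitrary $m+1$ commuting tuples. In place of divided differences we use integrals of products of resolvents.

We also treat Schatten--von Neumann norms and relatively bounded perturbations.
\end{abstract}

\maketitle

\begin{center}{\Large Contents}\end{center}

\begin{enumerate}
\item[1.] Introduction \dotfill\pageref{s1}
\item[2.] Preliminaries \dotfill\pageref{s2}
\item[3.] Integrals of products of resolvents \dotfill\pageref{s3}
\item[4.] An integral formula and a Bernstein type inequality \dotfill\pageref{s4}
\item[5.] H\"older--Zygmund classes \dotfill\pageref{s5}
\item[6.] Higher derivatives \dotfill\pageref{s6}
\item[7.] Estimates in Schatten--von Neumann norms \dotfill\pageref{s7}
\item[8.] Relatively bounded perturbations \dotfill\pageref{s8}
\item[] References \dotfill\pageref{refs}
\end{enumerate}

\section{\bf Introduction}\label{s1}

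In this paper we carry over to several commuting operators the results of \cite{Pe2}, \cite{AP1} and \cite{AP2} on higher derivatives and higher order differences of functions of one self-adjoint operator.

Let $A$ and $K$ be self-adjoint operators, $K$ being bounded. The study of the derivatives of $t\mapsto f(A+tK)$ goes back to Daletskii and Krein \cite{DK}. Peller proved that $m$ derivatives exist in the operator norm if $f$ is in the Besov class $B^m_{\infty,1}(\R)$; see \cite{Pe1} for $m=1$, \cite{Pe2} for all $m$, and \cite{Ni} for recent versions with Fr\'echet derivatives. Aleksandrov and Peller \cite{AP1} showed that for $0<\alpha<m$ and for $f$ in the H\"older--Zygmund class $\Lambda_\alpha(\R)$,
\begin{equation}\label{one}
\Big\|\sum_{k=0}^m(-1)^{m-k}\binom mk f(A+kK)\Big\|\le c\,\|f\|_{\Lambda_\alpha}\|K\|^\alpha .
\end{equation}
Versions of \eqref{one} for the Schatten--von Neumann classes $\bS_p$ were obtained in \cite{AP2}.

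For functions of $n\ge2$ commuting self-adjoint operators, the first order theory is available. The case $m=1$ of \eqref{one} and the Lipschitz estimate for $f\in B^1_{\infty,1}(\R^n)$ were proved in \cite{APPS} for $n=2$, i.e., for normal operators, and by Nazarov and Peller \cite{NP} for all $n$. For $\bS_p$ with $1<p<\infty$, see also \cite{KPSS}.

Much less is known for $m\ge2$. Bickel \cite{Bi} proved that $C^m$ functions of two variables can be differentiated $m$ times along $C^m$ curves of commuting matrices of a fixed size. For operators one can write $f$ as a superposition of exponentials. This requires $(1+|\xi|)^m\F f\in L^1$, which for compactly supported $f\in\Lambda_\alpha(\R^n)$ is guaranteed only if $\alpha>m+n/2$. To the best of our knowledge, it has remained unknown whether the one-variable theorems hold for $n\ge2$ with no loss of smoothness, even for normal operators and $m=2$. We show that they do, for all $n$ and $m$.

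There are two obstacles. First, commuting tuples do not form a linear space. Along a line that consists of commuting tuples one can argue as in \cite{AP3}, but such lines are exceptional. Secondly, the proofs in \cite{Pe2} and \cite{AP1} rest on divided differences. For $n\ge3$, even the first order partial divided differences of a bounded function with compactly supported Fourier transform can fail to be Schur multipliers, see \cite[Theorem 3.1]{NP}.

Consider therefore arbitrary commuting tuples $A^{(0)},\dots,A^{(m)}$ with bounded differences, and put
\begin{equation}\label{Dm}
\Delta^mf(A)=\sum_{k=0}^m(-1)^{m-k}\binom mk f\big(A^{(k)}\big).
\end{equation}
Let $\delta_r$ be the largest norm of an $r$th difference of this sequence of tuples. Our {\it main inequality} (Theorem \ref{bern}) says that
$$
\|\Delta^mf(A)\|\le c\,\|f\|_{L^\infty}\sum_{s=1}^m\sigma^s
\sum_{r_1+\dots+r_s=m}\delta_{r_1}\cdots\delta_{r_s}
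$$
if $\F f$ is supported in the ball $\{|\xi|\le\sigma\}$. It implies, for example, that for $1<\alpha<2$ and for normal operators $N_0,N_1,N_2$,
$$
\|f(N_2)-2f(N_1)+f(N_0)\|\le c\,\|f\|_{\Lambda_\alpha}
\Big(\max_{k=0,1}\|N_{k+1}-N_k\|^\alpha+\|N_2-2N_1+N_0\|\Big).
$$

To prove it, we write $f(A)$ as the integral of a bounded function against a product of $2n$ resolvents. Estimating such an integral by the Cauchy--Schwarz inequality and the square integrability of resolvents is a known device. It underlies the Besov calculus for semigroup generators in \cite{BGT} and, for several commuting generators, in \cite{BGKT}. Our point is that for a suitable order of the factors the estimate survives when noncommuting operators are inserted between them. The passage from compactly supported Fourier transforms to general functions follows the scheme of \cite{Pe1}, \cite{AP1} and \cite{AP2}.

In \S\,\ref{s2} we fix notation. Products of resolvents are estimated in \S\,\ref{s3}, and the main inequality is proved in \S\,\ref{s4}.

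In \S\,\ref{s5} we extend \eqref{one} to commuting tuples and show that functions of class $\Lambda_\alpha$, $\alpha>1$, preserve families of class $\Lambda_\alpha$. Section \ref{s6} deals with higher derivatives, and \S\,\ref{s7} with perturbations of class $\bS_p$.

Finally, \S\,\ref{s8} concerns unbounded operators with a common domain. There we obtain, in particular, a Lipschitz type estimate for all $n$ under a weaker assumption on the perturbation than the one used for pairs in \cite{AP5}.

\section{\bf Preliminaries}\label{s2}

All Hilbert spaces are separable. The letter $c$ denotes positive numbers that may depend on dimensions, orders and exponents, but not on the operators or on $f$.

\medskip

{\bf 2.1. Function spaces.} We put $(\F f)(\xi)=\int f(x)e^{-\ri(x,\xi)}dx$ and denote by $\E_\sigma$ the space of bounded continuous functions $f$ on $\R^n$ with $\F f$ supported in $\{|\xi|\le\sigma\}$. Fix a $C^\infty$ function $\varphi_0$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$, and let
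$$
\varphi_l(x)=\varphi_0(2^{-l}x)-\varphi_0(2^{1-l}x),\qquad l\ge1.
$$
For a bounded continuous function $f$, define $f_l\in\E_{2^{l+1}}$, $l\ge0$, by $\F f_l=\varphi_l\F f$. We use the inhomogeneous classes $\Lambda_\alpha(\R^n)$, $\alpha>0$, and $B^m_{\infty,1}(\R^n)$, $m\ge1$, defined by the norms
$$
\|f\|_{\Lambda_\alpha}=\sup_{l\ge0}2^{l\alpha}\|f_l\|_{L^\infty},\qquad
\|f\|_{B^m_{\infty,1}}=\sum_{l\ge0}2^{lm}\|f_l\|_{L^\infty}.
$$
For $f$ in either class, $\sum_lf_l$ converges to $f$ uniformly. Let $\Delta_hf=f(\cdot+h)-f$. For every integer $r>\alpha$,
\begin{equation}\label{diff}
\|f\|_{\Lambda_\alpha}\asymp\|f\|_{L^\infty}+\sup_{h\ne0}|h|^{-\alpha}\|\Delta_h^rf\|_{L^\infty}.
\end{equation}
If $\alpha>1$, the Lipschitz constant of $f$ is at most $c\|f\|_{\Lambda_\alpha}$. These facts can be found in \cite{T}.

\medskip

{\bf 2.2. Operator-valued functions.} For an operator-valued function $F$ on $\R^d$, let $\|F\|_{\Lambda_\alpha}$ be the supremum of $\|(F(\cdot)u,v)\|_{\Lambda_\alpha}$ over unit vectors $u,v$. We write $F\in\Lambda_\alpha$ if it is finite. Taking suprema, we see that \eqref{diff} and the Lipschitz bound hold for weakly continuous $F$, with operator norms in place of moduli. Moreover,
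\begin{equation}\label{alg}
\|FG\|_{\Lambda_\alpha}\le c\,\|F\|_{\Lambda_\alpha}\|G\|_{\Lambda_\alpha},
\end{equation}
since each term in the Leibniz formula for $\Delta_h^{2r}(FG)$ contains a difference of order at least $r$.

\medskip

{\bf 2.3. Schatten--von Neumann classes.} We denote by $s_0(T)\ge s_1(T)\ge\cdots$ the singular values of $T$ and by $\|T\|_p$ its norm in $\bS_p$. Here $\bS_\infty$ stands for the space of all bounded operators with the operator norm. For each $\nu\ge0$, the mean
$$
\mu_\nu(T)=\frac1{\nu+1}\sum_{i=0}^\nu s_i(T)
$$
is a norm (see \cite{GK}), and by H\"older's inequality,
\begin{equation}\label{mean}
s_\nu(T)\le\mu_\nu(T)\le(\nu+1)^{-1/p}\|T\|_p,\qquad1\le p\le\infty.
\end{equation}

The spaces $\bS_p$, $1\le p\le\infty$, form an isometric scale for complex interpolation \cite{PX}. Hence the multilinear interpolation theorem \cite[Theorem 4.4.1]{BL} gives the following. {\it Let $\Phi$ be a bounded $\ell$-linear map on $\bS_\infty$ and let $a\ge0$. The points $(1/p_1,\dots,1/p_\ell)$ with $1/p=\sum1/p_i\le1$ for which
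$$
\|\Phi(T_1,\dots,T_\ell)\|_p\le a\,\|T_1\|_{p_1}\cdots\|T_\ell\|_{p_\ell}
\quad\text{for all }T_i\in\bS_{p_i}
$$
form a convex set.}

\medskip

{\bf 2.4. Tuples and their differences.} A {\it commuting tuple} is an $n$-tuple $A=(A_1,\dots,A_n)$ of self-adjoint operators, possibly unbounded, whose spectral measures commute. The operator $f(A)$ is the integral of $f$ with respect to the joint spectral measure $E_A$. A normal operator is identified with the pair formed by its real and imaginary parts. For a tuple $K$ of bounded operators, we put $\|K\|=\max_j\|K_j\|$ and $\|K\|_p=\max_j\|K_j\|_p$.

For a sequence $U^{(k)}$ of operators or tuples, let $\Delta U^{(k)}=U^{(k+1)}-U^{(k)}$. We have the product rule
\begin{equation}\label{prod}
\Delta\big(U_1^{(k)}\cdots U_\ell^{(k)}\big)=\sum_{i=1}^\ell
U_1^{(k)}\cdots U_{i-1}^{(k)}\big(\Delta U_i^{(k)}\big)U_{i+1}^{(k+1)}\cdots U_\ell^{(k+1)}.
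\end{equation}

By a {\it chain} we mean a sequence $A^{(0)},\dots,A^{(m)}$, $m\ge1$, of commuting tuples, each of which is a bounded perturbation of the preceding one. Operators from different tuples need not commute. We define $\Delta^mf(A)$ by \eqref{Dm} and put
$$
\delta_r=\max_{0\le k\le m-r}\big\|\Delta^rA^{(k)}\big\|,\qquad
\Pi_s=\sum_{r_1+\dots+r_s=m}\delta_{r_1}\cdots\delta_{r_s},\qquad1\le r,s\le m,
$$
where the $r_i$ are positive integers. Since $\delta_r\le2^{r-1}\delta_1$, we have $\Pi_s\le c\,\delta_1^s$.

\section{\bf Integrals of products of resolvents}\label{s3}

No commutativity is assumed in this section.

\medskip

{\bf Definition.} A {\it resolvent of type} $j$, $1\le j\le n$, is a function on $\R^n$ of the form $\rho(x)=(Y-x_j\pm\ri)^{-1}$, where $Y$ is a self-adjoint operator. A {\it word} is a product
\begin{equation}\label{word}
W(x)=\rho_0(x)T_1\rho_1(x)\cdots T_\ell\rho_\ell(x)
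\end{equation}
of such resolvents and of bounded operators $T_i$, called its {\it coefficients}. The operator $Y$ and the sign may vary from one resolvent to another. A word is {\it full} if all $n$ types occur in it. It is {\it admissible} if the sequence of its types contains
$$
1,2,\dots,n,1,2,\dots,n
$$
as a subsequence.

\begin{thm}\label{key}
Let $W$ be an admissible word of the form \eqref{word} and let $g\in L^\infty(\R^n)$. Then the integral
$$
J_g(W)=\int_{\R^n}g(x)W(x)\,dx
$$
converges in the weak sense. If $1/p=1/p_1+\dots+1/p_\ell\le1$ and $T_i\in\bS_{p_i}$, then
\begin{equation}\label{keyest}
\|J_g(W)\|_p\le\pi^n\|g\|_{L^\infty}\|T_1\|_{p_1}\cdots\|T_\ell\|_{p_\ell}.
\end{equation}
\end{thm}

We need the following lemma.

\begin{lem}\label{square}
If $W$ is a full word whose coefficients are contractions, then for every vector $u$,
$$
\int_{\R^n}\|W(x)u\|^2dx\le\pi^n\|u\|^2.
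$$
\end{lem}

\Pf Our resolvents are contractions, and the spectral theorem gives
$$
\int_\R\|(Y-y\pm\ri)^{-1}v\|^2dy=\pi\|v\|^2.
$$
Let $k$ be the largest index for which $\rho_kT_{k+1}\cdots T_\ell\rho_\ell$ is full, and let $j$ be the type of $\rho_k$. Then $\rho_{k+1},\dots,\rho_\ell$ include all types except $j$, and do not include $j$. So the vector $v=T_{k+1}\rho_{k+1}(x)\cdots\rho_\ell(x)u$ does not depend on $x_j$, and
$$
\int_\R\|W(x)u\|^2dx_j\le\int_\R\|\rho_k(x)v\|^2dx_j=\pi\|v\|^2.
$$
If $n=1$, then $v=u$. Otherwise we integrate in the remaining variables and use induction on $n$. \bl

\medskip

{\bf Proof of Theorem \ref{key}.} Suppose that a word with contractive coefficients can be cut as $W_1TW_2$ with full words $W_1$ and $W_2$. Since $W_1^*$ is also a full word, Lemma \ref{square} yields
\begin{equation}\label{cs}
\int|(W_1TW_2u,v)|\,dx\le\int\|W_2u\|\,\|W_1^*v\|\,dx\le\pi^n\|u\|\,\|v\|.
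\end{equation}
An admissible word can be cut in this way. This proves that the integral converges and that \eqref{keyest} holds if all $p_i=\infty$.

Now let $p_k=1$ for one index $k$, and let the $T_i$ with $i\ne k$ be contractions. Assume first that $T_k=(\cdot,v)u$, and write $W=W'T_kW''$. For a contraction $Z$ of finite rank,
$$
\trace\big(ZJ_g(W)\big)=\int g(x)\big(W''(x)ZW'(x)u,v\big)\,dx.
$$
The sequence of types of the word $W''ZW'$ is a cyclic shift of that of $W$. Hence it has a subsequence that is a cyclic shift of $1,\dots,n,1,\dots,n$. Each half of such a shift contains all $n$ types. Thus $W''ZW'$ can be cut into two full words, and by \eqref{cs},
$$
\big|\trace\big(ZJ_g(W)\big)\big|\le\pi^n\|g\|_{L^\infty}\|u\|\,\|v\|.
$$
The supremum of the left-hand side over $Z$ is $\|J_g(W)\|_1$. For a general $T_k\in\bS_1$ we sum over its Schmidt expansion, which is legitimate by the estimate in the operator norm.

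We have proved \eqref{keyest} at all vertices of the simplex $\sum1/p_i\le1$. The general case follows by interpolation, see Subsection 2.3. \bl

\medskip

{\bf Remark.} Let $\tilde\rho$ be obtained from $\rho$ by replacing $Y$ with $Y+K$, where $K$ is bounded and self-adjoint. Then
\begin{equation}\label{res}
\tilde\rho-\rho=-\rho K\tilde\rho.
\end{equation}
So this replacement changes an admissible word by another admissible word, with the additional coefficient $-K$. Suppose that one coefficient of $W$ is in $\bS_p$. Changing the factors one at a time, we see from \eqref{keyest} that $J_g(W)$ varies continuously in $\bS_p$ when that coefficient varies in $\bS_p$, while the other coefficients and the operators $Y$ are perturbed in the operator norm.

\section{\bf An integral formula and a Bernstein type inequality}\label{s4}

With a commuting tuple $A$ we associate the admissible word
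$$
W_A(x)=(A_1-x_1-\ri)^{-1}\cdots(A_n-x_n-\ri)^{-1}(A_1-x_1+\ri)^{-1}\cdots(A_n-x_n+\ri)^{-1}.
$$

\begin{thm}\label{formula}
For every $f\in\E_1$ there is a function $g$ such that $\|g\|_{L^\infty}\le c\|f\|_{L^\infty}$ and
$$
f(A)=J_g(W_A)
$$
for all commuting tuples $A$.
\end{thm}

\Pf Let $P(x)=\prod_j(1+x_j^2)^{-1}$, so that $(\F P)(\xi)=\prod_j\pi e^{-|\xi_j|}$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and define $q$ on $\R$ by $(\F q)(\xi)=\pi^{-1}e^{|\xi|}\chi(\xi)$. Both $\F q$ and its derivative are in $L^2$. Hence $(1+|x|)q\in L^2$, and so $q\in L^1$.

Put $Q(x)=q(x_1)\cdots q(x_n)$ and $g=f*Q$. The Fourier transform of $Q*P$ is $\prod_j\chi(\xi_j)$, which equals $1$ near the support of $\F f$. Therefore $g*P=f$. Since the $A_j$ commute, $W_A(x)=\int P(y-x)\,dE_A(y)$, and by Fubini's theorem,
$$
(J_g(W_A)u,v)=\int(g*P)(y)\,d(E_A(y)u,v)=(f(A)u,v).\quad\text{\bl}
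$$

We can now state the main inequality.

\begin{thm}\label{bern}
Let $\sigma>0$ and $f\in\E_\sigma$. Then for every chain $A^{(0)},\dots,A^{(m)}$,
$$
\|\Delta^mf(A)\|\le c\,\|f\|_{L^\infty}\sum_{s=1}^m\sigma^s\,\Pi_s,
$$
where $c$ depends only on $n$ and $m$.
\end{thm}

For $m=1$ this is Theorem 5.1 of \cite{NP}. The proof depends on an expansion that will also be used in \S\,\ref{s6} and \S\,\ref{s7}.

\begin{lem}\label{expand}
Under the hypotheses of Theorem \ref{bern}, there is a function $g$ with $\|g\|_{L^\infty}\le c\|f\|_{L^\infty}$ such that $\Delta^mf(A)$ is a sum of at most $c$ terms $\pm\sigma^sJ_g(W)$. In each term $1\le s\le m$, the word $W$ is admissible, and $s$ of its coefficients have the form
$$
\Delta^{r_1}A^{(k_1)}_{j_1},\ \dots,\ \Delta^{r_s}A^{(k_s)}_{j_s},\qquad
r_i\ge1,\quad k_i+r_i\le m,\quad r_1+\dots+r_s=m,
$$
while the other coefficients equal $I$.
\end{lem}

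\Pf Let $\sigma=1$. By Theorem \ref{formula}, $f(A^{(k)})=J_g(W_{A^{(k)}})$ with the same $g$ for all $k$. We apply $\Delta$ to the sequence $W_{A^{(k)}}$ $m$ times, using \eqref{prod} at each step. In every resulting term $\Delta$ falls on one factor, and the upper indices of the other factors grow by at most $1$.

If $\Delta$ falls on a resolvent $\rho^{(k)}$ of $A_j^{(k)}$, then by \eqref{res} it turns into
$$
-\rho^{(k)}\big(\Delta A_j^{(k)}\big)\rho^{(k+1)}.
$$
If $\Delta$ falls on a coefficient $\Delta^rA_j^{(k)}$, it turns into $\Delta^{r+1}A_j^{(k)}$. In both cases the word remains admissible, and the sum of the orders of the differences in it grows by $1$. The assertion follows by induction.

For general $\sigma$ we apply this to $f(\cdot/\sigma)\in\E_1$ and to the tuples $\sigma A^{(k)}$. Each of the $s$ coefficients then contributes a factor $\sigma$. \bl

\medskip

{\bf Proof of Theorem \ref{bern}.} By Theorem \ref{key}, a term described in Lemma \ref{expand} has norm at most $c\|f\|_{L^\infty}\sigma^s\delta_{r_1}\cdots\delta_{r_s}$. \bl

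\section{\bf H\"older--Zygmund classes}\label{s5}

We begin with the extension of \eqref{one}. We agree that $\Pi_\alpha=0$ if $\alpha$ is not an integer.

\begin{thm}\label{HZ}
Let $0<\alpha<m$ and $f\in\Lambda_\alpha(\R^n)$. Then for every chain $A^{(0)},\dots,A^{(m)}$ and every positive $\delta\ge\delta_1$,
$$
\|\Delta^mf(A)\|\le c\,\|f\|_{\Lambda_\alpha}
\Big(\delta^\alpha+\sum_{1\le s<\alpha}\Pi_s+\Pi_\alpha\log\big(2+\delta^{-1}\big)\Big).
$$
\end{thm}

If $A^{(k)}=A+kK$, then $\Pi_s=0$ for $s<m$, and the inequality takes the form \eqref{one}. For general chains the higher differences must enter, since $f$ can be linear on the joint spectra.

\medskip

\Pf Let $\|f\|_{\Lambda_\alpha}=1$. For the $l$ with $2^l\delta>1$ we use the trivial bound $\|\Delta^mf_l(A)\|\le2^m2^{-l\alpha}$. These terms add up to at most $c\delta^\alpha$. By Theorem \ref{bern}, the remaining $f_l$ contribute at most
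$$
c\sum_{s=1}^m\Pi_s\sum_{l\ge0,\ 2^l\delta\le1}2^{l(s-\alpha)}.
$$
The inner sum does not exceed $c$ if $s<\alpha$, $c\log(2+\delta^{-1})$ if $s=\alpha$, and $c\delta^{\alpha-s}$ if $s>\alpha$. In the last case it remains to recall that $\Pi_s\le c\delta^s$. \bl

\medskip

We proceed to families of tuples. The main case of the next theorem is $\alpha=\beta>1$. The second exponent is introduced to include the Zygmund class $\Lambda_1$.

\begin{thm}\label{paths}
Let $1\le\alpha\le\beta$ and $\beta>1$. Suppose that $A(t)=A(0)+K(t)$, $t\in\R^d$, are commuting tuples and that $K_j\in\Lambda_\beta$, $1\le j\le n$. If $f\in\Lambda_\alpha(\R^n)$, then the function $F(t)=f(A(t))$ belongs to $\Lambda_\alpha$ and
$$
\|F\|_{\Lambda_\alpha}\le c\,\|f\|_{\Lambda_\alpha}\Big(1+\max_j\|K_j\|_{\Lambda_\beta}\Big)^\alpha.
$$
\end{thm}

\Pf Each $f_l(A(t))$ is continuous in $t$ by Theorem \ref{bern} with $m=1$. Hence $F$ is continuous, and $\|F(t)\|\le c\|f\|_{\Lambda_\alpha}$. Put $a=1+\max_j\|K_j\|_{\Lambda_\beta}$ and fix an integer $m>\alpha\beta$. By \eqref{diff}, it suffices to prove that
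\begin{equation}\label{goal}
\|\Delta_h^mF(t)\|\le c\,\|f\|_{\Lambda_\alpha}a^\alpha|h|^\alpha,\qquad0<|h|\le1.
\end{equation}

Consider the chain $A^{(k)}=A(t+kh)$. Since $\beta>1$, we have $\delta_r\le ca|h|$ for all $r$, and by \eqref{diff}, $\delta_r\le ca|h|^\beta$ for $r>\beta$. If $s\le\alpha$ and $r_1+\dots+r_s=m$, then one of the $r_i$ is at least $m/\alpha>\beta$. Consequently,
$$
\Pi_s\le c\,a^\alpha|h|^{\beta+s-1},\qquad1\le s\le\alpha.
$$
We apply Theorem \ref{HZ} with $\delta=\max\{\delta_1,|h|\}\le ca|h|$. For $s<\alpha$ we have $|h|^{\beta+s-1}\le|h|^\alpha$. The logarithmic term is at most $ca^\alpha|h|^\alpha$ because $|h|^{\beta-1}\log(2+|h|^{-1})$ is bounded. This proves \eqref{goal}. \bl

\medskip

{\bf Remark.} The smoothness assumption on $f$ is necessary. Indeed, take a one-dimensional Hilbert space, $d=n$, and a smooth bounded family with $A(t)=t$ on a given ball. Thus for $\alpha>1$, {\it a function $f$ preserves all $\Lambda_\alpha$ families of bounded commuting tuples if and only if it belongs to $\Lambda_\alpha$ locally}. The case $\alpha=\beta=1$ fails even for scalars: consider $f(x)=x\log|x|$ and $A(t)=t\log|t|$ near $0$.

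\begin{cor}
Let $H$ be a self-adjoint operator and let $\alpha>1$. Denote by $\mathcal A_\alpha$ the algebra of bounded operators $T$ for which $t\mapsto e^{\ri tH}Te^{-\ri tH}$ belongs to $\Lambda_\alpha$. If $A$ is a commuting tuple of elements of $\mathcal A_\alpha$ and $f\in\Lambda_\alpha(\R^n)$, then $f(A)\in\mathcal A_\alpha$.
\end{cor}

\Pf Apply Theorem \ref{paths} to $A_j(t)=e^{\ri tH}A_je^{-\ri tH}$. \bl

\section{\bf Higher derivatives}\label{s6}

The following theorem extends the result of \cite{Pe2}. It covers both the operator norm ($p=\infty$) and the trace norm.

\begin{thm}\label{Cm}
Let $f\in B^m_{\infty,1}(\R^n)$, $1\le p\le\infty$, and let $U\subset\R^d$ be open. Suppose that $A$ and $A(t)=A+K(t)$, $t\in U$, are commuting tuples and that $K_j\in C^m(U,\bS_p)$, $1\le j\le n$. Then the function $F(t)=f(A(t))-f(A)$ belongs to $C^m(U,\bS_p)$, and for $1\le|\gamma|\le m$,
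$$
\|\partial^\gamma F(t)\|_p\le c\,\|f\|_{B^m_{\infty,1}}
\sum\|\partial^{\gamma_1}K(t)\|_p\cdots\|\partial^{\gamma_s}K(t)\|_p.
$$
The sum is taken over all representations $\gamma=\gamma_1+\dots+\gamma_s$ with nonzero multi-indices $\gamma_i$.
\end{thm}

\Pf Suppose first that $f\in\E_1$, and let $g$ be as in Theorem \ref{formula}. By Theorem \ref{key} and Lemma \ref{expand} with $m=1$, the function $F$ is continuous in $\bS_p$ and $\|F(t)\|_p\le c\|f\|_{L^\infty}\|K(t)\|_p$.

Let $W_t$ be an admissible word made of resolvents of the $A_j(t)$, whose coefficients are either $I$ or partial derivatives of the $K_j$ of order less than $m$. Let $e$ be a coordinate vector. By \eqref{prod} and \eqref{res}, the quotient $\tau^{-1}(W_{t+\tau e}-W_t)$ is a finite sum of admissible words. Each of them has a coefficient that is a difference quotient, either of some $-K_j$ or of a coefficient of $W_t$. As $\tau\to0$, this coefficient converges in $\bS_p$. The other coefficients and the operators $K_j(t+\tau e)$ converge in the operator norm.

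By the Remark in \S\,\ref{s3}, the difference quotient of $J_g(W_t)$ converges in $\bS_p$, and the limit is continuous in $t$. It is obtained by differentiating $W_t$ formally, with $\partial\rho=-\rho(\partial K_j)\rho$.

We start with $W_t=W_{A(t)}$ and repeat this argument. It follows that $F\in C^m(U,\bS_p)$ and that $\partial^\gamma F(t)$ is a sum of at most $c$ terms $\pm J_g(W)$. The coefficients of $W$ other than $I$ are $\partial^{\gamma_1}K_{j_1}(t),\dots,\partial^{\gamma_s}K_{j_s}(t)$, where $\gamma_1+\dots+\gamma_s=\gamma$.

If now $f\in\E_\sigma$ with $\sigma\ge1$, then rescaling and Theorem \ref{key} give $\|F(t)\|_p\le c\sigma\|f\|_{L^\infty}\|K(t)\|_p$ and
$$
\|\partial^\gamma F(t)\|_p\le c\,\sigma^m\|f\|_{L^\infty}
\sum\|\partial^{\gamma_1}K(t)\|_p\cdots\|\partial^{\gamma_s}K(t)\|_p.
$$
For $f\in B^m_{\infty,1}(\R^n)$ we apply these bounds to each $f_l$. The series $\sum_l\big(f_l(A(t))-f_l(A)\big)$ and its derivatives of order at most $m$ converge in $\bS_p$ locally uniformly, which completes the proof. \bl

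\medskip

Note that $B^m_{\infty,1}$ cannot be replaced with $B^m_{\infty,q}$, $q>1$, since the latter class is not contained in $C^m$.

\section{\bf Estimates in Schatten--von Neumann norms}\label{s7}

For $n=1$ and $A^{(k)}=A+kK$, estimates of the following kind were obtained in \cite{AP2}. As there, we first bound the individual singular values.

\begin{thm}
Let $0<\alpha<m\le p<\infty$ and $f\in\Lambda_\alpha(\R^n)$. Suppose that a chain $A^{(0)},\dots,A^{(m)}$ satisfies
$$
\big\|\Delta^rA^{(k)}\big\|_{p/r}\le\varepsilon^r,\qquad1\le r\le m,\quad0\le k\le m-r.
$$
If $p>m$, then
$$
\|\Delta^mf(A)\|_{p/\alpha}\le c\,\|f\|_{\Lambda_\alpha}\varepsilon^\alpha.
$$
If $p=m$, then $s_\nu(\Delta^mf(A))\le c\,\|f\|_{\Lambda_\alpha}\varepsilon^\alpha(\nu+1)^{-\alpha/m}$ for all $\nu\ge0$.
\end{thm}

\Pf Fix $\nu\ge0$ and put
$$
\varepsilon_\nu=\max_{j,k,r}\Big(\frac1{\nu+1}\sum_{i=0}^\nu s_i\big(\Delta^rA_j^{(k)}\big)^{m/r}\Big)^{1/m}.
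$$
We split each operator $T=\Delta^rA_j^{(k)}$ as $T'+T''$, where $T'$ consists of the first $\nu+1$ terms of its Schmidt expansion. Then
$$
\|T'\|_{m/r}\le(\nu+1)^{r/m}\varepsilon_\nu^r,\qquad\|T''\|\le\varepsilon_\nu^r.
$$

Accordingly, each integral $J_g(W)$ in Lemma \ref{expand} splits into $2^s$ integrals. Take one of them, and let $b\le m$ be the sum of the orders $r$ of those coefficients that were replaced with $T'$. By Theorem \ref{key}, its norm in $\bS_{m/b}$ is at most $\pi^n\|g\|_{L^\infty}(\nu+1)^{b/m}\varepsilon_\nu^m$. By \eqref{mean}, its norm $\mu_\nu$ is at most $\pi^n\|g\|_{L^\infty}\varepsilon_\nu^m$. Together with the trivial bound, this gives
$$
\mu_\nu\big(\Delta^mf_l(A)\big)\le c\,\|f_l\|_{L^\infty}\min\big\{1,(2^l\varepsilon_\nu)^m\big\},\qquad l\ge0.
$$
Summing over $l$ and using $0<\alpha<m$, we obtain
$$
s_\nu\big(\Delta^mf(A)\big)\le c\,\|f\|_{\Lambda_\alpha}\varepsilon_\nu^\alpha.
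$$
If $p=m$, then $\varepsilon_\nu\le\varepsilon(\nu+1)^{-1/m}$. If $p>m$, Hardy's inequality in $\ell^{p/m}$ shows that $\sum_\nu\varepsilon_\nu^p\le c\,\varepsilon^p$. Both assertions follow. \bl

\section{\bf Relatively bounded perturbations}\label{s8}

Functions of one self-adjoint operator under relatively bounded perturbations were studied in \cite{AP4} and \cite{CNP}. For a normal operator $N$, Lipschitz type estimates were obtained in \cite{AP5} under the assumption that the perturbations of $\operatorname{Re}N$ and $\operatorname{Im}N$ are bounded relative to $\operatorname{Re}N$ and $\operatorname{Im}N$, respectively. As observed there, this is strictly stronger than boundedness relative to $N$. We need only the latter.

Let $V$ be $\R^n$ or $\C^n$. In this section a {\it tuple} $N=(N_1,\dots,N_n)$ consists of the integrals of the coordinate functions with respect to a spectral measure on $V$. Thus the $N_j$ are commuting self-adjoint or normal operators on a Hilbert space $\mathscr H$. We regard $N$ as a closed operator into $\mathscr H^n$ with domain $\bigcap_j\operatorname{Dom}N_j=\operatorname{Dom}|N|$, and put $\langle N\rangle=(I+|N|^2)^{1/2}$. If a tuple $M$ has the same domain, then $(M-N)\langle N\rangle^{-1}$ is bounded by the closed graph theorem.

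For a function $f$ on $V$, we put
$$
f^{[l]}(z)=(f\varphi_l)(2^lz),\qquad l\ge0,
$$
where the $\varphi_l$ are the functions of Subsection 2.1 on the real space $V$.

\begin{thm}\label{rel}
Let $N$ be a tuple with domain $\mathscr D$.

{\rm(i)} If $\sup_l\|f^{[l]}\|_{B^1_{\infty,1}}\le1$, then for every tuple $M$ with domain $\mathscr D$,
$$
\|f(M)-f(N)\|\le c\,\big\|(M-N)\langle N\rangle^{-1}\big\|.
$$

{\rm(ii)} Let $\alpha>1$ and $\sup_l\|f^{[l]}\|_{\Lambda_\alpha}<\infty$. Suppose that $M(t)$, $t\in\R^d$, are tuples with domain $\mathscr D$, that the function $E(t)=(M(t)-N)\langle N\rangle^{-1}$ belongs to $\Lambda_\alpha$, and that $\|E(t)\|\le1/5$. Then $t\mapsto f(M(t))$ belongs to $\Lambda_\alpha$.
\end{thm}

\Pf We start with (ii) and omit $t$ from the notation. Let $\lambda=2^l$, $l\ge0$. We call a family of operator-valued functions of $t$, indexed by $\lambda$, {\it regular} if it is bounded in $\Lambda_\alpha$. By \eqref{alg}, sums, products and adjoints of regular families are regular. By Theorem \ref{paths}, if we apply functions that are bounded in $\Lambda_\alpha$ to a regular family of commuting self-adjoint tuples, we again get a regular family.

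The following operators do not depend on $t$:
$$
D=(\lambda^2+|N|^2)^{1/2},\quad\Theta=\langle N\rangle D^{-1},\quad
\Omega=\lambda D^{-1},\quad\Gamma_l=\Omega\Theta,\quad Z=N\langle N\rangle^{-1}.
$$
The first four commute, and all but $D$ are contractions. The self-adjoint operator $Q=Z^*E+E^*Z+E^*E$ has norm at most $1/2$. Hence $C=(I+\Theta Q\Theta)^{-1}$ is a fixed $C_c^\infty$ function of $\Theta Q\Theta$, and so it is regular. For $u,v\in\mathscr D$,
$$
\lambda^2(u,v)+(Mu,Mv)=\big((I+\Theta Q\Theta)Du,Dv\big).
$$
The left-hand side is the closed form of $\lambda^2+|M|^2$, whence $(\lambda^2+|M|^2)^{-1}=D^{-1}CD^{-1}$. Let $\tau(z)=(1+|z|^2)^{-1}$. It follows that
$$
S=\tau(M/\lambda)=\Omega C\Omega\qquad\text{and}\qquad
Y=(M/\lambda)\,\tau(M/\lambda)=(Z+E)\Theta C\Omega
$$
are regular.

Next, $\psi(M/\lambda)$ is regular for every $\psi\in C_c^\infty(V)$. Indeed, choose $\eta\in C_c^\infty(0,\infty)$ equal to $1$ on $\tau(\operatorname{supp}\psi)$. Then $\psi(M/\lambda)$ is obtained by applying the $C_c^\infty$ function $(y,s)\mapsto\eta(s)\psi(y/s)$ to the commuting tuple formed by the real coordinates of $Y$ and by $S$.

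Take a $C_c^\infty$ map $w:V\to V$ with $w(z)=z$ for $|z|\le3$. If $\psi\in C_c^\infty(V)$ is supported in $\{|z|\le3\}$, then the family
\begin{equation}\label{loc}
\big(\psi f^{[l]}\big)(M/\lambda)=\psi(M/\lambda)\,f^{[l]}\big(w(M/\lambda)\big)
\end{equation}
is regular. In particular, $f^{[0]}(M)\in\Lambda_\alpha$.

To sum over $l$, we extract the factors $\Gamma_l$. We have $C=I+\Theta H\Theta$ with the regular family $H=-Q+Q\Theta C\Theta Q$, and so $S=\Omega^2+\Gamma_lH\Gamma_l$. Since $\Omega^2(I-\Omega^2)=\Gamma_lZ^*Z\Gamma_l$,
\begin{equation}\label{sand}
S(I-S)=\Gamma_l\big(Z^*Z+H(I-\Omega^2)-\Omega^2H-H\Gamma_l^2H\big)\Gamma_l.
\end{equation}
For $l\ge1$, the function $f^{[l]}$ is supported in $\{1/2\le|z|\le2\}$. Choose $\psi$ in \eqref{loc} equal to $\tau^{-2}(1-\tau)^{-2}$ on this set. By \eqref{sand},
$$
(f\varphi_l)(M)=S(I-S)\,\big(\psi f^{[l]}\big)(M/\lambda)\,S(I-S)=\Gamma_lB_l\Gamma_l,
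$$
where the family $B_l$ is regular. As $f$ is bounded,
\begin{equation}\label{sum}
f(M)=f^{[0]}(M)+\sum_{l\ge1}\Gamma_lB_l\Gamma_l
\end{equation}
in the strong operator topology.

The operator $\Gamma_l$ is the function $a\mapsto\lambda a(\lambda^2+a^2-1)^{-1}$ of $\langle N\rangle$. For $a,\lambda\ge1$ this function does not exceed $\min\{\lambda/a,a/\lambda\}$. Hence $\sum_l\Gamma_l^2\le3I$, and for unit vectors $u$ and $v$,
$$
\sum_{l\ge1}\big\|(B_l\Gamma_lu,\Gamma_lv)\big\|_{\Lambda_\alpha}
\le\sup_l\|B_l\|_{\Lambda_\alpha}\sum_{l\ge1}\|\Gamma_lu\|\,\|\Gamma_lv\|
\le3\sup_l\|B_l\|_{\Lambda_\alpha}.
$$
This proves (ii).

In (i) let $E=(M-N)\langle N\rangle^{-1}$. Since $|f|\le2$, we may assume that $\|E\|\le1/5$. We perform the above construction for the two tuples $M$ and $N$. We now call a family regular if its two values have norms at most $c$ and differ by at most $c\|E\|$, uniformly in $\lambda$. Sums, products and adjoints preserve regularity. So do functions that are bounded in $B^1_{\infty,1}$, by Theorem \ref{bern} with $m=1$ applied to their Littlewood--Paley pieces. Thus $f^{[0]}(M)$ and $B_l$ are regular in the new sense, and (i) follows from \eqref{sum} and the bound $\sum_l\Gamma_l^2\le3I$. \bl

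\medskip

We conclude with an application to adjoints. For bounded perturbations, $M^*-N^*$ and $M-N$ have the same norm. For relative norms this argument is not available, because taking adjoints moves $\langle N\rangle^{-1}$ to the other side.

\begin{cor}
There is an absolute constant $c$ such that for all normal operators $M$ and $N$ with the same domain,
$$
\big\|(M^*-N^*)\langle N\rangle^{-1}\big\|\le c\,\big\|(M-N)\langle N\rangle^{-1}\big\|.
$$
If normal operators $M(t)$ satisfy the hypotheses of Theorem \ref{rel}\,{\rm(ii)}, then the function $t\mapsto M(t)^*\langle N\rangle^{-1}$ belongs to $\Lambda_\alpha$.
\end{cor}

\Pf The functions $f(z)=(1-\varphi_0(z))\bar z/z$ and $h(z)=\varphi_0(z)\bar z$ on $\C$ satisfy the hypotheses of both parts of Theorem \ref{rel}, up to a constant factor. Since $\bar z=f(z)z+h(z)$,
$$
M^*\langle N\rangle^{-1}=f(M)\,M\langle N\rangle^{-1}+h(M).
$$
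Together with \eqref{alg}, this gives the second assertion. The first one follows from the identity
$$
(M^*-N^*)\langle N\rangle^{-1}=\big(f(M)-f(N)\big)N\langle N\rangle^{-1}
+f(M)(M-N)\langle N\rangle^{-1}+h(M)-h(N).\quad\text{\bl}
$$

\end{document}
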